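\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\renewcommand{\O}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Mirr}{\mathcal M^{\mathrm{irr}}}
\newcommand{\T}{\mathcal T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\Pro}{\mathbb P}
\DeclareMathOperator{\K}{K}
\DeclareMathOperator{\Chow}{CH}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
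\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{The $\K$-theory of the moduli stacks $\Mbar_{g,n}$ in genus at most six}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $2\le g\le 6$ we prove that the integral Grothendieck group of the stack $\Mbar_{g,n}$ of stable pointed curves is finitely generated if and only if $g+n\le 11$. In this range it is free and it determines the higher $\K$-groups. In every genus $g\geq 2$ we show that the rank is infinite once $g+n\ge 12$, with three possible exceptions. We also give explicit relations for the ring $\K_0(\Mbar_2)$, which correct the presentation of Edidin and Hu.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Mbar_{g,n}$ denote the stack of stable $n$-pointed complex curves of genus $g\ge2$. The study of its rational Chow ring began with Mumford's work on $\Mbar_2$ \cite{Mum}. Canning and Larson \cite{CL} proved that this ring is tautological and equal to the cohomology ring when $g=2$, $n\le 9$, and when $g\ge3$, $2g+n\le14$. Further cases in cohomology are treated in \cite{BCPS,BIKL}.

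Much less is known about integral $\K$-theory, which also sees the automorphisms of curves. Edidin and Hu \cite{EH} showed that $\K_0(\Mbar_2)$ is free of rank $97$ and gave a presentation of the ring. They proposed $\Mbar_{2,1}$ and $\Mbar_3$ as the next cases. Since then Arena, Cela, Landi and Pernice \cite{ACLP} have treated $\Mbar_{1,2}$, and Zeng \cite{Zeng} the stacks of smooth hyperelliptic curves. Our main result extends the freeness theorem of Edidin and Hu to forty pairs $(g,n)$, with the optimal bound on $n$ in each genus up to six. We write $IX$ for the inertia stack of $X$.

\begin{thm}\label{thm-main}
Let $2\le g\le 6$. The group $\K_0(\Mbar_{g,n})$ is finitely generated if and only if $g+n\le 11$. In this range the following hold.
\begin{enumerate}
\item $\K_0(\Mbar_{g,n})$ is free, and the pairing $(x,y)\mapsto\chi(xy)$ is perfect over $\Z$.
\item The orbifold Chern character is a ring isomorphism $\K_0(\Mbar_{g,n})\otimes\C\to H^*(I\Mbar_{g,n},\C)$.
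\item $\K_i(\Mbar_{g,n}\times Y)\cong \K_0(\Mbar_{g,n})\otimes\K_i(Y)$ for every smooth quasi-projective variety $Y$ and every $i\ge0$.
\end{enumerate}
\end{thm}

In genus two the ranks can therefore be read off from Pagani's work \cite{Pag}. The necessity of the bound is a special case of the next result.

\begin{thm}\label{thm-infinite}
Let $g\ge2$ and $g+n\ge12$, with $(g,n)\neq(11,1),(12,0),(13,0)$. Then $\K_0(\Mbar_{g,n})$ has infinite rank.
\end{thm}

The obstruction comes from the inertia stack. For example, the theorem applies to $\Mbar_{3,9}$, whose own cohomology is of Tate type (see \cite{BCPS}).

Finally we return to $\Mbar_2$. Let $\epsilon$, $\lambda$, $\delta$ be the classes of the Hodge bundle, its determinant and $\O(\Delta_1)$, where $\Delta_1$ is the divisor of curves with a separating node. Put $R=\Z[\epsilon,\lambda^{\pm1},\delta^{\pm1}]$. Let $I_{\Delta_1}$ be the kernel of $R\to\K_0(\Delta_1)$, for which five generators are given in \cite[\S5.2]{EH}. The ideal of relations printed in the arXiv version of \cite[Theorem 1.2]{EH} needs a correction (Remark \ref{rem-correction}), and we supply one.

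\begin{thm}\label{thm-ring}
With $\rho_0,\rho_1,\rho_2$ the elements defined in \eqref{eq-rho},
\[\K_0(\Mbar_2)=R\big/\big((1-\delta^{-1})I_{\Delta_1}+(\rho_0,\rho_1,\rho_2)\big).\]
\end{thm}

Edidin and Hu obtain freeness by checking with a computer that two strata have torsion-free Grothendieck groups and then comparing ranks. We do not compute the Grothendieck group of any stratum. We show that each stratum satisfies a K\"unneth property, and freeness follows by decomposing the diagonal, as in \cite{ES}. This property is the $\K$-theoretic form of the Chow--K\"unneth generation property of \cite{BS,CL}. From \cite{Bel,CL} we also take the idea of treating marked points as independent linear conditions on the equations of a curve.

The new difficulty is that with integer coefficients one cannot pass to a finite quotient by taking invariants, so the symmetries of the dual graph must be carried along. For this we introduce a class of stacks which is closed under wreath products and enlarges the class of stacks with an easy presentation used in \cite{EH}. We also meet components of genus one with eleven or more special points, whose moduli stacks fail the K\"unneth property. There the symmetries help, since they let us replace several points by one line bundle.

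\subsection{Further directions}
Our theorems decide whether $\K_0(\Mbar_{g,n})$ is finitely generated for all but eighteen pairs with $g\ge2$. The remaining ones are the fifteen pairs with $g\ge7$, $g+n\le11$, and the three exceptions in Theorem \ref{thm-infinite}. We also do not give generators and relations beyond $\Mbar_2$. By Theorem \ref{thm-main}, any proposed relation in our range can be tested in the cohomology of the inertia stack.

\begin{remark}[Remark on the ground field]
We work over $\C$. Characteristic zero is used throughout, and Theorem \ref{thm-infinite} also depends on the field being uncountable.
\end{remark}

\section{Background on equivariant $\K$-theory}

By a \emph{stack} we mean a quotient $[U/G]$ of a smooth quasi-projective scheme by a linear algebraic group, which need not be connected or reductive. A \emph{stratification} is a finite ordered partition into smooth locally closed substacks, each closed in the complement of its predecessors.

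We use three results of Thomason \cite{Tho}. Vector bundles and coherent sheaves on a stack have the same $\K$-theory. The $\K$-theory of coherent sheaves has a localization sequence. Pullback along a torsor under a vector bundle is an isomorphism. We also need the Riemann--Roch theorem in the following form.

\begin{thm}[\cite{Toen,EG}]\label{thm-rr}
For a separated Deligne--Mumford stack $X$, the orbifold Chern character is a ring isomorphism $\K_0(X)_\C\to\Chow^*(IX)_\C$ which commutes with pullbacks.
\end{thm}

We call a stack $X$ \emph{K\"unneth} if $\K_0(X)\otimes\K_0(Y)\to\K_0(X\times Y)$ is surjective for every stack $Y$. A \emph{tower} is a composite of open immersions and torsors under vector bundles. We say that $Z$ is a \emph{retract} of $X$ if the identity of $Z$ factors through $X$ up to $2$-isomorphism.

\begin{lem}\label{lem-kunneth}
\begin{enumerate}
\item $BG$ is K\"unneth for every linear algebraic group $G$.
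\item Products and retracts of K\"unneth stacks, and towers over them, are K\"unneth.
\item A stack stratified by K\"unneth stacks is K\"unneth.
\item If $f:X'\to X$ is a flag bundle or a smooth conic bundle and $X'$ is K\"unneth, then so is $X$.
\end{enumerate}
\end{lem}

\begin{proof}
A coherent sheaf on $BG\times Y$ is a sheaf on $Y$ with a $G$-action. It has a finite filtration on whose quotients the unipotent radical acts trivially. The isotypic decomposition writes each quotient as a sum of exterior products. This proves (1). In (2) the case of products is formal, and in the other two cases pullback is surjective on $\K_0(-\times Y)$. Part (3) follows from the localization sequence. In (4) we have $Rf_*\O=\O$, so pushforward is surjective on $\K_0(-\times Y)$, and it preserves exterior products.
\end{proof}

\begin{prop}\label{prop-diagonal}
A proper Deligne--Mumford stack $X$ which is K\"unneth has finitely generated $\K_0$ and satisfies (1)--(3) of Theorem \ref{thm-main}.
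\end{prop}

\begin{proof}
The diagonal $\Delta$ is finite. Write $[\Delta_*\O_X]=\sum_{j=1}^N a_j\boxtimes b_j$. This kernel acts as the identity. So if $p:X\times Y\to Y$ is the projection, then
\[z=\sum_j b_j\boxtimes p_*(a_jz)\qquad\text{for all }z\in\K_i(X\times Y).\]
In particular $x=\sum\chi(a_jx)b_j$ for $x\in \K_0(X)$. Thus $\K_0(X)$ is a direct summand of $\Z^N$ and the pairing is nondegenerate. A functional $\phi$ is given by pairing with $\sum\phi(b_j)a_j$, so the pairing is perfect. The same two formulas show that $z\mapsto\sum b_j\otimes p_*(a_jz)$ is inverse to the exterior product.

Since $I(X\times X)=IX\times IX$, Theorem \ref{thm-rr} shows that the diagonal of $IX$ is a sum of exterior products in $\Chow^*(IX\times IX)_\C$. Its action on Chow groups shows that the cycle map of $IX$ is injective. Its action on cohomology shows that the cycle map is surjective.
\end{proof}

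\section{Elementary stacks and curves on toric surfaces}

\subsection{Elementary stacks}

\begin{defn}
Let $H$ be a finite group. A stack over $BH$ is \emph{elementary} if it has a stratification in which each stratum is a retract, over $BH$, of a tower over some $BG$. Here $G$ is a linear algebraic group with a homomorphism to $H$, and it may depend on the stratum. A stack $X$ with an $H$-action is \emph{$H$-elementary} if $[X/H]$ is elementary over $BH$.
\end{defn}

Elementary stacks are K\"unneth by Lemma \ref{lem-kunneth}.

\begin{lem}\label{lem-elem}
Let $X$ be $H$-elementary.
\begin{enumerate}
\item Every $H$-equivariant tower over $X$ is $H$-elementary.
\item For any homomorphism $H\to H'$, the stack $[X/H]$ is elementary over $BH'$.
\item For any homomorphism $H'\to H$, the stack $X$ is $H'$-elementary.
\item If $X'$ is $H'$-elementary, then $X\times X'$ is $(H\times H')$-elementary.
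\item $X^k$ is $(H\wr S_k)$-elementary.
\end{enumerate}
\end{lem}

\begin{proof}
If $Z$ is a retract of $T$ and $Z'\to Z$ is a tower, then $Z'$ is a retract of $T\times_ZZ'$. This gives (1). Parts (2) and (4) are immediate. For (3), towers and retractions are stable under base change, and $BG\times_{BH}BH'$ is a finite disjoint union of classifying stacks.

For (5), write $\Sym^kZ=[Z^k/S_k]$. If the $Z_i$ stratify $[X/H]$, then the products $\prod\Sym^{k_i}Z_i$ with $\sum k_i=k$ stratify $\Sym^k[X/H]$. The operation $\Sym^k$ preserves retractions, open immersions and torsors under vector bundles, and $\Sym^kBG=B(G\wr S_k)$.
\end{proof}

\begin{eg}\label{eg-basic}
The stack $[\M_{0,m}/S_m]$ is open in the quotient of $(\C^2)^m$ by $(\GL_2\times(\G_m\wr S_m))/\G_m$. Hence $\M_{0,m}$ is $S_m$-elementary. Similarly, let $H$ act on $\Gr(k,N)$ through $\PGL_N$, and put $\widetilde H=H\times_{\PGL_N}\GL_N$. Then $[\Gr(k,N)/H]$ is open in the quotient of $\Hom(\C^k,\C^N)$ by $(\GL_k\times\widetilde H)/\G_m$, so $\Gr(k,N)$ is $H$-elementary.
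\end{eg}

\subsection{Pointed curves in a linear system}\label{subsec-toric}
From now on, genus means arithmetic genus.

\begin{lem}\label{lem-indep}
Let $F$ be a torsion-free sheaf of rank one on an integral nodal curve $C$ of genus $h$. If $m\le h^0(F)-h$, then any $m$ distinct smooth points impose independent conditions on $H^0(F)$.
\end{lem}

\begin{proof}
Let $D$ be their sum. If the conditions are dependent then $H^1(F(-D))\ne0$, so $F(-D)$ embeds in $\omega_C$ by duality. Then $h^0(F)-m<h^0(F(-D))\le h$.
\end{proof}

Let $S$ be a projective toric surface, $\beta$ a Weil divisor class of curves of genus $h$, and $G\subset\Aut S$ a closed subgroup fixing $\beta$. Consider tuples $(C,p_1,\dots,p_m)$, where $C\in|\beta|$ is integral and nodal, and the $p_i$ are distinct points, smooth on both $C$ and $S$, which impose independent conditions on $|\beta|$. Let $\T_m$ be the quotient by $G$ of the scheme of such tuples.

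\begin{prop}\label{prop-toric}
The stack $[\T_m/S_m]$ is a tower over a classifying stack, compatibly with the maps to $BS_m$. The independence condition is automatic if $m\le\dim|\beta|-h$.
\end{prop}

\begin{proof}
Let $P$ be the Cox ring of $S$, which is a polynomial ring. By \cite[Theorem 4.2]{Cox}, an extension $\widetilde G$ of $G$ by $\Hom(\operatorname{Cl}S,\G_m)$ acts on $P$. The smooth locus of $S$ is the free quotient of an open subset of $\Spec P$ by $\Hom(\operatorname{Cl}S,\G_m)$. Grade $P$ using a $G$-invariant ample class. The subalgebra generated in degrees $\le d$ is $\widetilde G$-stable, and it arises from the previous one by adjoining variables which transform affinely. Hence $[\Spec P/\widetilde G]\to B\widetilde G$ is a tower.

Let $G_0$ be the extension of $G$ by $\G_m$ which acts on $H^0(S,\beta)$. Let $G'$ be the fibre product over $G$ of $G_0$ and $m$ copies of $\widetilde G$. Then $[(\Spec P)^m/G'\rtimes S_m]$ is a tower over $B(G'\rtimes S_m)$. Pass to the open substack of distinct smooth points which impose independent conditions. There the sections vanishing at the points form a vector bundle, and $[\T_m/S_m]$ is open in its total space.

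For the last statement apply Lemma \ref{lem-indep} to $\O_S(C)/\O_S$ and use $H^1(\O_S)=0$.
\end{proof}

\begin{remark}\label{rem-variants}
The same proof applies in three other situations.
\begin{enumerate}
\item We may add labelled smooth points of $S$ which need not lie on $C$. This adds copies of $\Spec P$.
\item On $\Pro^1\times\Pro^1$ with $G=\PGL_2\times\PGL_2$, we may require $p_1$ and $p_2$ to have the same second coordinate, and permute only the other points. This removes a factor $\C^2$ and its scaling group.
\item We may use complete intersections of two quadrics in $\Pro^3$, or of three quadrics in $\Pro^4$, with $m\le7$. The points impose independent conditions on quadrics by Lemma \ref{lem-indep}. The equations are given by a map from a bundle of rank two or three to the bundle of quadrics through the points.
\end{enumerate}
\end{remark}

We apply these results as follows. Let $Z$ be a reduced $H$-invariant locus of pointed curves, where $H\subset S_m$. An $H$-invariant embedding of its universal curve in an \'etale locally trivial family of surfaces $S$ defines a map from $Z$ to a stack $\T$ of the above kind. Suppose that the pointed curve is recovered by an equivariant rule which is defined on an open substack of $\T$ and takes values in $Z$. Then $Z$ is a retract of that open substack, so it is smooth and $H$-elementary. The map $Z\to\T$ need not be dominant.

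\section{Irreducible pointed curves}

Let $\Mirr_{h,m}\subset\Mbar_{h,m}$ be the open substack of irreducible curves.

\subsection{Curves of genus at least two}
We recall some facts about an integral nodal curve $C$ of genus $h\ge2$. Either the canonical map is a double cover of a rational normal curve, and we call $C$ hyperelliptic, or it is an embedding \cite[\S1]{Har}. In the second case $C\subset\Pro^{h-1}$ is arithmetically Gorenstein \cite{Sch}. Moreover Petri's theorem holds: either the ideal of $C$ is generated by quadrics, or $C$ lies on an integral surface $S$ of degree $h-2$. Indeed, for $h\ge4$ the only other possible generators are cubics, and by duality they occur only if the Koszul group $K_{h-3,1}$ is nonzero. By the $K_{p,1}$ theorem \cite{Gre,NP}, an integral nondegenerate variety of codimension $e$ and degree at least $e+3$ with $K_{e-1,1}\neq0$ is a divisor on a variety of minimal degree.

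Both $C$ and $S$ lie on exactly $\binom{h-2}2$ independent quadrics, so $S$ is the intersection of the quadrics through $C$. It is a plane, a Veronese surface, a smooth rational scroll or the cone $\Pro(1,1,h-2)$. All of these are toric.

\begin{lem}\label{lem-special}
For $m\le9$, the following loci in $\Mirr_{h,m}$ are $S_m$-elementary: the hyperelliptic locus, and the locus of canonical curves on a surface of degree $h-2$ of a given projective type.
\end{lem}

\begin{proof}
Over the reduced hyperelliptic locus the canonical images have constant Hilbert function, so they form a smooth conic bundle. The universal curve is a flat double cover of it. It therefore embeds canonically in a family of Hirzebruch surfaces $\F_{h+1}$, with class $2\sigma$ where $\sigma$ is a section of square $h+1$. Every integral member of $|2\sigma|$ is hyperelliptic, and $\dim|2\sigma|-h=2h+5\ge9$. So Proposition \ref{prop-toric} applies.

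Over the reduced locus where the canonical ideal is not generated by quadrics, the surfaces $S$ likewise form a flat family. Each projective type is one orbit in the Hilbert scheme. So it defines a locally closed locus, over which the family is \'etale locally trivial.

Let $\eta$ be the hyperplane class. Since $\omega_S(C)/\omega_S=\O_C(1)$ and $H^1(\omega_S(-1))=0$, the class $K_S+C-\eta$ is effective. Its degree is $-h+(2h-2)-(h-2)=0$, so $C$ has class $\beta=\eta-K_S$. Conversely, every integral member of $|\beta|$ is canonically embedded, by adjunction.

If $S$ is smooth, Riemann--Roch gives $\dim|\beta|\ge 2h-1+K_S^2\ge2h+7$. If $S=\Pro(1,1,e)$ with $e=h-2\ge2$, then $\beta$ has weighted degree $2e+2$, and counting monomials gives $\dim|\beta|\ge3h+2$. The multiplicity of $C$ at the vertex is $2e+2-je$, where $j$ is the degree of its equation in the last variable. This is never $1$, so no marked point is at the vertex. In all cases $\dim|\beta|-h\geq 9$, and Proposition \ref{prop-toric} applies.
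\end{proof}

\begin{prop}\label{prop-mid}
The stack $\Mirr_{h,m}$ is $S_m$-elementary if $2\le h\le4$ and $m\le9$, and if $h=5$ and $m\le7$. The stack $\Mirr_{2,10}$ is $S_7$-elementary, where $S_7$ fixes $p_1,p_2,p_3$.
\end{prop}

\begin{proof}
In the first statement, the only curves not covered by Lemma \ref{lem-special} are the complete intersections of three quadrics in $\Pro^4$. For these use Remark \ref{rem-variants}(3).

In $\Mirr_{2,10}$, consider the three disjoint closed loci where two of $p_1,p_2,p_3$ form a canonical divisor. Forgetting one of the two points identifies each locus with an open substack of $\Mirr_{2,9}$. On their complement $L=\O(p_1+p_2+p_3)$ defines a pencil without base points. The pencils $|\omega|$ and $|L|$ have coprime degrees, so they map $C$ birationally onto a curve of bidegree $(2,3)$ in $\Pro^1\times\Pro^1$. This curve has genus two, so the map is an embedding. Now forget $p_3$, which is recovered as the residual point in the fibre through $p_1$ and $p_2$. Nine points remain and the linear system has dimension $11$, so Remark \ref{rem-variants}(2) applies.
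\end{proof}

In genus six no equivariance will be needed. We use a theorem of Vasconcelos and Villarreal \cite{VV}. It concerns a Gorenstein ideal of height four with six minimal generators in a regular local $\C$-algebra. If this ideal is generically a complete intersection, then it is generated by the $4\times4$ Pfaffians of an alternating $5\times5$ matrix and one further element.

\begin{prop}\label{prop-six}
The stack $\Mirr_{6,m}$ is K\"unneth for $m\le5$.
\end{prop}

\begin{proof}
By Lemma \ref{lem-special} we may work over the open substack $Z\subset\Mirr_{6,0}$ of canonical curves whose ideal $I$ is generated by its six quadrics.

\emph{Step 1: the equations.} Apply \cite{VV} at the vertex of the affine cone. The entries of the matrix vanish at the vertex, since $I$ needs six generators. The quadratic parts of the six local generators span $I_2$. Hence $I=(I',q)$, where $q$ is a quadric and $I'$ is the Pfaffian ideal of an alternating matrix $M$ of linear forms. The ideal $I'$ must have height three. By \cite{BE} it is Gorenstein and presented by $M$, and $q$ is a nonzerodivisor modulo $I'$.

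Put $W=H^0(\omega_C)$. The linear syzygies of $I$ are spanned by the columns of $M$. So $V=I'_2$ is intrinsic: it is the smallest subspace of $I_2$ such that these syzygies lie in $V\otimes W$. The line $\Lambda\subset\wedge^2V\otimes W$ spanned by $M$ is also intrinsic. Indeed, if $\phi$ is a constant matrix and $M\phi$ is alternating, then $\phi^tM=M\phi$. So $\phi^t$ induces an endomorphism of the ideal $I'$ of degree zero, which must be a scalar.

These constructions use linear maps of constant rank, so they globalize over $Z$. Let $T$ be the stack of bundles $W,V,\Lambda,Q$ of ranks $6,5,1,1$ together with maps
\[\mu:\Lambda\to\wedge^2V\otimes W,\qquad q:Q\to\Sym^2W/\langle\text{Pfaffians of }\mu\rangle\]
which define an integral nodal curve. By \cite{BE} and adjunction such a curve belongs to $Z$. Thus $Z$ is a retract of $T$. It suffices to prove that the stack $T_m$, obtained from $T$ by adding $m$ distinct smooth points, is K\"unneth.

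\emph{Step 2: the points.} The points are lines $\ell_i\subset W^\vee$. The curve is cut out by quadrics and contains no line or conic. So no three points are collinear and no five are coplanar. Hence the $\ell_i$ satisfy at most one linear relation. Stratify $T_m$ by the support $\Sigma$ of this relation, with $\Sigma=\emptyset$ if there is none. For fixed $\Sigma$ the configurations of lines form a single $\GL(W)$-orbit, and the relation identifies the lines $\ell_i$, $i\in\Sigma$, with one another.

At a smooth point of the curve, $\mu$ has rank exactly two. So its value at $\ell_i$ amounts to a bundle $U_i$ of rank two, an isomorphism $\det U_i\cong\Lambda\otimes\ell_i$ and an embedding $U_i\to V$. The bundle $U=\bigoplus_{i\in\Sigma}U_i$ is symplectic, with values in a line bundle. The values of $\mu$ satisfy the linear relation exactly when $V^\vee\to U^\vee$ has isotropic image.

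Stratify further by the rank of this map, and let $V'$ be the quotient of $V^\vee$ by its kernel. By Lemma \ref{lem-kunneth}(4) we may add a full flag $V'_\bullet$ in $V'$. The data
\[W,\ (\ell_i),\ \Lambda,\ Q,\ (U_i,\ \det U_i\cong\Lambda\otimes\ell_i),\ V^\vee\to V',\ V'_\bullet\]
are parametrized by a classifying stack. We add the remaining data in order, imposing open conditions as we go.
\begin{itemize}
\item Construct the isotropic embedding $V'\to U^\vee$ along the flag. Its isotropic extensions from $V'_j$ to $V'_{j+1}$ form a torsor under $\Hom(V'_{j+1}/V'_j,(V'_j)^\perp)$.
\item Choose the maps $U_i\to V$ for $i\notin\Sigma$.
\item Now $\mu$ is known on the span of the $\ell_i$. Its extensions to $W^\vee$ form a torsor under a vector bundle.
\item The points impose independent conditions on quadrics by Lemma \ref{lem-indep}. So the maps $q$ which vanish at them form a vector bundle.
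\end{itemize}
The result is a tower over a classifying stack, hence K\"unneth.
\end{proof}

\subsection{Curves of genus one}

\begin{prop}\label{prop-one}
Let $H\subset S_m$. The stack $\M_{1,m}$ is $H$-elementary in each of the following cases:
\begin{enumerate}
\item $m\le6$;
\item $m\le8$ and the lengths of the $H$-orbits have greatest common divisor $1$;
\item $m\le10$ and $H$ fixes two of the points.
\end{enumerate}
\end{prop}

\begin{proof}
In case (2), and also if $m=1$ or $3$, some $H$-invariant integral combination of the points has degree three. It embeds the curve as a plane cubic, and Proposition \ref{prop-toric} allows eight points. If $m=2$ or $4$, use an invariant divisor of degree four and Remark \ref{rem-variants}(3).

For $m=5,6$, Lekili and Polishchuk \cite{LP} identify Smyth's compactification $\Mbar_{1,m}(m-1)$ of $\M_{1,m}$ with $\Pro^5$ and $\Gr(2,5)$ respectively. The group $S_m$ acts on this compactification, necessarily through $\PGL_6$ or $\PGL_5$. So Example \ref{eg-basic} applies.

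In case (3) let $p_1,p_2$ be fixed. Embed the curve by $L=\O(p_1+2p_2)$ and forget $p_1$, which is recovered from $L(-2p_2)$. The other points impose independent conditions on cubics unless $m=10$ and $L^3\cong\O(p_2+\dots+p_{10})$. On this closed locus we also forget $p_2$, which is recovered from $L^3(-p_3-\dots-p_{10})$. Eight points remain.
\end{proof}

\subsection{Unordered blocks of points}
Fix disjoint subsets $J\subset\{1,\dots,m\}$, called \emph{blocks}, and put $N=\prod_JS_J$. The stack $[\M_{h,m}/N]$ parametrizes curves with one reduced divisor $D_J$ for each block, together with the remaining labelled points.

\begin{prop}\label{prop-blocks}
Let $h\in\{1,2\}$, and suppose that each block has more than $h$ elements. Let $H\subset S_m$ contain $N$, permute the blocks, and fix $f\ge1$ points. Put
\[r=\#\{\text{points outside the blocks}\}+h\cdot\#\{\text{blocks}\}.\]
Then $[\M_{h,m}/N]$ is $H/N$-elementary if $r\le h+7$, and also if $h=1$, $f\ge2$ and $r\le10$.
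\end{prop}

\begin{proof}
Let $o$ be a fixed point. Let $\mathcal P$ be the stack of smooth curves with the points outside the blocks and, for each block, a line bundle $L_J$ of degree $|J|$ rigidified along $o$. Dropping the rigidifications multiplies $\mathcal P$ by one copy of $B\G_m$ for each block. Since $H^1(L_J)=0$, the stack $[\M_{h,m}/N]$ is open in the vector bundle $\bigoplus H^0(L_J)$ over this product. By Lemma \ref{lem-elem} it suffices to treat $\mathcal P$.

The bundle $L_J((h-|J|)o)$ equals $\O(Z_J)$ for a unique effective divisor $Z_J$ of degree $h$, unless $h=2$ and it is the canonical bundle. In that case put $Z_J=0$. Let $\Sigma$ be the union of the labelled points and the supports of the $Z_J$, so that $|\Sigma|\le r$. Stratify $[\mathcal P/(H/N)]$ by the combinatorial type of $\Sigma$, with its labels and the multiplicities of the $Z_J$. Each stratum is open in $[\M_{h,\Sigma}/H']$, where $H'$ consists of the pairs of an element of $H/N$ and a compatible permutation of $\Sigma$. The group $H'$ fixes at least $f$ points. Now apply Propositions \ref{prop-mid} and \ref{prop-one}, followed by Lemma \ref{lem-elem}(3) and (2).
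\end{proof}

\begin{prop}\label{prop-extra}
\begin{enumerate}
\item With two blocks of size three, $[\Mirr_{2,11}/N]$ is $S_2$-elementary. Here $S_2$ exchanges the blocks and fixes the other five points.
\item With one or two blocks of size two and $m'\le7$ other points, $[\M_{1,m}/N]$ is $S_{m'}$-elementary.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), stratify by the number of nodes. For smooth curves use Proposition \ref{prop-blocks} with $r=9$. For curves with one node apply it to the normalization, taking the preimage of the node as a third block, so that $r=8$. For curves with two nodes use Example \ref{eg-basic} and Lemma \ref{lem-elem}.

For (2), suppose first that there is one divisor $D_1$, or that $D_1\sim D_2$. The pencil $|D_1|$ embeds the curve in $\F_2$ with class $2\sigma$, as in Lemma \ref{lem-special}. Each $D_i$ is cut out by a fibre, which we record by its point on the negative section. On the open locus where $D_1\not\sim D_2$, the two pencils embed the curve in $\Pro^1\times\Pro^1$ with bidegree $(2,2)$. We take $G=\PGL_2\times\PGL_2$ and record the two fibres by their common point. Both linear systems have dimension $8$, so Remark \ref{rem-variants}(1) applies.
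\end{proof}

\section{Proof of Theorem \ref{thm-main}. The strata of $\Mbar_{g,n}$}

Let $g\le6$ and $g+n\le11$. We prove that $\Mbar_{g,n}$ is K\"unneth. Together with Proposition \ref{prop-diagonal} and Theorem \ref{thm-infinite}, this gives Theorem \ref{thm-main}.

\subsection{The stratification}
Given a stable curve, take its dual graph and contract the loops at every component of arithmetic genus at least two. The resulting graphs $\Gamma$ index a stratification of $\Mbar_{g,n}$ with strata
\[\M_\Gamma=\Big[\prod_vX_v\Big/A\Big],\qquad A=\Aut\Gamma.\]
For a vertex $v$ of genus $h$ and valence $m$, we have $X_v=\Mirr_{h,m}$ if $h\ge2$, and $X_v=\M_{h,m}$ if $h\le1$. Only vertices of genus zero carry loops.

Call $v$ \emph{good} if $X_v$ is elementary for the stabilizer of $v$ in $A$. On the product over an orbit of vertices, $A$ acts through a wreath product of this stabilizer. So if all vertices are good, then $\M_\Gamma$ is K\"unneth by Lemma \ref{lem-elem}. Vertices of genus zero are good by Example \ref{eg-basic}.

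Let $v$ have genus $h\ge1$ and valence $m$. Its \emph{branches} are the connected components of $\Gamma\setminus v$, each leg at $v$ counting as a branch. Suppose that the $j$-th branch has genus $g_j$, carries $n_j$ markings and uses $m_j$ half-edges at $v$. Put $\gamma_j=m_j-1+g_j$. Then
\[\sum\gamma_j=g-h,\qquad \sum n_j=n,\qquad m_j\le\gamma_j+1.\]
A branch with $\gamma_j=0$ carries a marking, so its single half-edge at $v$ is fixed by the stabilizer of $v$.

Call a branch \emph{bare} if $g_j=n_j=0$. For a bare branch, stability gives $m_j=\gamma_j+1\ge3$. For any other branch $m_j\le\gamma_j+n_j$. If $t$ is the number of bare branches, it follows that
\begin{equation}\label{eq-valence}
m\le 11-h+t,\qquad 2t\le 6-h.
\end{equation}

If $h=6$, then $m\le5$, the other vertices have genus zero and $A$ is trivial. So $\M_\Gamma$ is K\"unneth by Proposition \ref{prop-six}. If $h=3,4,5$, then $m\le9,8,6$ respectively, and $v$ is good by Proposition \ref{prop-mid}. The same holds if $h=2$ and $m\le9$.

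If $h=2$ and $m=10$, then $t\ge1$. Since $\sum\gamma_j\le4$, at most three branches have $\gamma_j\ge1$, and together they use at most seven half-edges. So three half-edges are fixed and $v$ is good.

If $h=1$ and $m\le6$, then $v$ is good by Proposition \ref{prop-one}. If $h=1$ and $m=7$, the stabilizer cannot be transitive on the half-edges. Otherwise there would be a single branch, or seven unmarked ones, and either case contradicts $\sum\gamma_j\le5$. Since $7$ is prime, $v$ is good by Proposition \ref{prop-one}(2).

There remain the vertices with $h=1$, $m\ge8$, or with $h=2$, $m=11$. We call these \emph{large}. The positive numbers $2h-2+m$ attached to the vertices add up to $2g-2+n\le15$. Hence there is at most one large vertex. From now on we assume that $v$ is large, so that $A$ fixes $v$ and all other vertices are good.

\subsection{Blocks at the large vertex}
An \emph{admissible system} is an $A$-invariant collection of blocks of the following kind. Each block $J$ consists of at least two edges joining $v$ to a vertex $w_J$ of genus zero, and the vertices $w_J$ are distinct. Moreover, either $|J|=3$ and $w_J$ has valence three, or a half-edge $\infty\notin J$ at $w_J$ has been chosen. These choices must be $A$-equivariant. The group $N=\prod S_J$ is then a normal subgroup of $A$.

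\begin{lem}\label{lem-reduce}
If $[X_v/N]$ is $A/N$-elementary for some admissible system, then $\M_\Gamma$ is K\"unneth.
\end{lem}

\begin{proof}
For a block of the first kind, $X_{w_J}$ is a point. For a block of the second kind, forget all special points on the rational component except $\infty$. This maps $X_{w_J}$ to the classifying stack of the affine group of the line. The map is an equivariant tower, since $X_{w_J}$ is open in a fibre power of the universal affine line.

Replace each such $X_{w_J}$ by this classifying stack, and let $X'$ be the resulting product over the vertices other than $v$. The group $A$ acts on $X'$ through $A/N$, and $X'$ is $A/N$-elementary. The stack $\M_\Gamma$ is a tower over
\[[(X_v\times X')/A]=\big[([X_v/N]\times X')\big/(A/N)\big],\]
which is elementary by Lemma \ref{lem-elem}.
\end{proof}

Suppose that $h=2$ and $m=11$. By \eqref{eq-valence} there are two bare branches. Each has $\gamma_j=2$, so it is a trivalent vertex joined to $v$ by three edges. The other five half-edges at $v$ are fixed. Proposition \ref{prop-extra}(1) and Lemma \ref{lem-reduce} settle this case.

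\subsection{A large vertex of genus one}
Now $\sum\gamma_j\le5$ and $\sum(\gamma_j+n_j)\le10$.

We first make a reduction. Suppose that a bare branch consists of a single vertex $w$ of valence at least four. It has $\gamma_j\ge3$, so it is the only such branch. Its rational curve defines a smooth conic bundle over $\M_\Gamma$, and by Lemma \ref{lem-kunneth}(4) it suffices to treat the total space. Stratify the total space by the special points and their complement. The closed stratum is obtained from $\M_\Gamma$ by replacing $A$ with the stabilizer of one edge at $w$. The open stratum is obtained by adding a leg at $w$. In both cases $w$ acquires a fixed half-edge, which we call $\infty$. All vertices other than $v$ remain good, and Lemma \ref{lem-reduce} still applies. We keep the original numbers $\gamma_j$ and $n_j$.

Call a branch a \emph{bridge} if $g_j=0$, $m_j=2$ and its two edges end at the same vertex. The other half-edges at that vertex lead to markings, so they are fixed by $A$. If $g_j=0$ and $m_j=2$ but the two edges end at different vertices, then the markings distinguish these vertices, and both edges are fixed.

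We form an admissible system from the following blocks.
\begin{itemize}
\item For a bare branch with one vertex, take all its edges other than $\infty$.
\item For a bare branch with several vertices, take for each leaf of this tree its edges to $v$. The remaining half-edge at the leaf serves as $\infty$.
\item For a bridge, take its two edges. Any other half-edge at their endpoint serves as $\infty$.
\end{itemize}
Let $r$ and $f$ be as in Proposition \ref{prop-blocks}, for the action of $A$ on the half-edges at $v$. A bare branch contributes at most $m_j-1=\gamma_j$ to $r$. Any other branch contributes at most $m_j\le\gamma_j+n_j$. Thus $r\le10$, and if $f\ge2$ we conclude by Proposition \ref{prop-blocks} and Lemma \ref{lem-reduce}.

Suppose that $f=1$. At most one branch has $\gamma_j=0$. A branch with $\gamma_j=1$ is a bridge or has $m_j=1$, so it contributes $1$ to $r$. At most two branches have $\gamma_j\ge2$, and each contributes at most $\gamma_j+1$. Hence $r\le1+5+2=8$, and we conclude in the same way.

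Finally suppose that $f=0$. Then no branch has $\gamma_j=0$, and every branch other than a bridge has $m_j\le\frac32\gamma_j$. If $b\le 5$ is the number of bridges, then
\[8\le m\le 2b+\tfrac32(5-b).\]
So $b\ge1$ and $m\le10$, and $m=8$ when $b=1$. We now keep only $\min(b,2)$ bridges as blocks. Each bridge is $A$-invariant because it carries a marking, so this system is admissible. At most six half-edges at $v$ lie outside the blocks. Proposition \ref{prop-extra}(2) and Lemma \ref{lem-reduce} complete the proof. \qed

\section{Proof of Theorem \ref{thm-infinite}. Sectors with infinite-dimensional Chow groups}

In this section Chow groups have rational coefficients. By Theorem \ref{thm-rr} it suffices to find a component of $I\Mbar_{g,n}$ whose Chow group has infinite dimension. The stack $\Mbar_{1,11}$ carries a nonzero holomorphic $11$-form, so $\Chow^*(\Mbar_{1,11})$ has infinite dimension by Ro\u{\i}tman's theorem; see \cite[\S1.1]{CL}. We pass to genus two by a self-intersection argument of the kind used in \cite{FP}.

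\begin{lem}\label{lem-two}
The group $\Chow^*(\Mbar_{2,m})$ has infinite dimension for $m\ge10$.
\end{lem}

\begin{proof}
Pullback along forgetful maps is injective, so let $m=10$. Let $\xi:\Mbar_{1,11}\times\Mbar_{1,1}\to\Mbar_{2,10}$ be the gluing map. By the excess intersection formula \cite[Appendix A]{GP},
\[\xi^*\xi_*(\alpha\times1)=-(\psi+\psi')(\alpha\times1)+\alpha'.\]
Here $\psi,\psi'$ are the cotangent classes at the node, and $\alpha'$ is pushed forward from $\Mbar_{0,12}\times\Mbar_{1,1}\times\Mbar_{1,1}$, whose Chow group has finite dimension. The pushforward of the right side to $\Mbar_{1,11}$ is $-\alpha/24$ modulo a fixed subspace of finite dimension. So the kernel of $\alpha\mapsto\xi_*(\alpha\times1)$ has finite dimension.
\end{proof}

This settles $g=2$. Let $g\ge3$ and put $k=\max(1,10-n)$. A \emph{tail} will mean a smooth one-pointed curve with a nontrivial automorphism. Its \emph{type} is the pair formed by its genus and the eigenvalue $\zeta\ne1$ on the tangent line at the point. In genus one there are seven types, with $\zeta\in(\mu_4\cup\mu_6)\setminus\{1\}$. We choose $k$ tails of total genus $g-2$ as follows.
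\begin{itemize}
\item If $k\le8$, take $k-1$ tails of genus one and of distinct types. Add a tail of genus $g-k-1\ge1$ with its elliptic or hyperelliptic involution.
\item If $k=9$ or $10$, take the seven types of genus one, with $(1,-1)$ used twice. If $k=10$, add a tail of genus two with an automorphism of order five. Finally add a tail of genus $g+2n-12$ with its hyperelliptic involution. This genus is at least two, since the three exceptional pairs are excluded.
\end{itemize}
The types are distinct, except that $(1,-1)$ may occur twice.

Let $F_i\subset I\Mbar_{g_i,1}$ be the component containing the $i$-th tail. Attach the tails to a curve of genus two on which the automorphism is the identity. This gives a finite morphism
\[P=\Mbar_{2,n+k}\times F_1\times\dots\times F_k\longrightarrow I\Mbar_{g,n}.\]
The automorphism acts nontrivially on the smoothing parameter of each attaching node. So every invariant deformation preserves these nodes, and the image of $P$ is a whole component $F$.

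If the types are distinct, then $P\to F$ is birational on coarse spaces. It is then an isomorphism on coarse spaces, because $F$ is smooth. Hence $\Chow^*(F)=\Chow^*(P)$ contains $\Chow^*(\Mbar_{2,n+k})$.

Otherwise the same argument shows that the coarse space of $F$ is the quotient of that of $P$ by an involution $\iota$. It exchanges two attaching points and two factors $F_i$ with coarse space $\Pro^1$. Let $x_1,x_2$ be the point classes on these two factors. Then $\alpha\mapsto\alpha x_1+\iota^*(\alpha)x_2$ embeds $\Chow^*(\Mbar_{2,n+k})$ in $\Chow^*(P)^\iota=\Chow^*(F)$. Since $n+k\ge10$, Lemma \ref{lem-two} completes the proof. \qed

\section{Proof of Theorem \ref{thm-ring}. The Grothendieck ring of $\Mbar_2$}

\subsection{The relations}
Write $\epsilon=a+b$, $\lambda=ab$ and $s=\delta^{-1}$. Let $\mathcal V$ be the stack of triples $(E,D,f)$, where $E$ and $D$ are bundles of ranks two and one, and $f$ is a section of $\Sym^6E\otimes(\det E)^{-2}\otimes D$. Then $\K_0(\mathcal V)=R$, with $\epsilon=[E]$ and $\delta=[D]$.

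Let $\Theta_1\to\mathcal V$ parametrize lines $\ell\subset E$ whose cube divides $f$. Let $\Theta_2\to\mathcal V$ parametrize lines in $\Sym^2E$ whose cube contains $f$. Denote by $c_0,c_1$ the pushforwards of $\O$ and $E/\ell$ from $\Theta_1$, and by $c_2$ the pushforward of $\O$ from $\Theta_2$. Put $x_i=1-a^{2-i}b^{i-4}s$, and write $\langle P\rangle=P(a,b)+P(b,a)$. Torus localization gives
\[c_j=\Big\langle\frac{a^jx_4x_5x_6}{1-b/a}\Big\rangle\quad(j=0,1),\qquad
c_2=\Big\langle\frac{x_0x_1x_2x_3x_4x_5}{(1-a/b)(1-a^2/b^2)}\Big\rangle+\frac{x_0x_1x_2x_4x_5x_6}{(1-a/b)(1-b/a)}.\]
Set $w_k=a^k+b^k$ for odd $k$, and $w_k=a^k+b^k-(1-\lambda\delta)(-\lambda)^{k/2}$ for even $k$. Let
\[p(u)=(1-w_{-4}u^2+\lambda^{-3}\delta u^4)(1-w_{-6}u^3+\lambda^{-5}\delta u^6)\in R[u].\]
We define
\begin{equation}\label{eq-rho}
\begin{aligned}
\rho_j&=c_j-(1-s^2)w_{j-4}-(1-s^3)w_{j-6}+(1-s^5)w_{j-10}\qquad(j=0,1),\\
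\rho_2&=c_2-p(s)+p(1).
\end{aligned}
\end{equation}

Recall from \cite{Lar} that $U=\Mbar_2\setminus\Delta_1$ is the stack of pairs $(E,f)$, with $D$ trivial, such that $f$ has no triple root. Here $E$ is the Hodge bundle and the curve is $z^2=f$.

\begin{prop}\label{prop-rho}
The elements $\rho_0,\rho_1,\rho_2$ vanish in $\K_0(\Mbar_2)$.
\end{prop}

\begin{proof}
\emph{Step 1: a neighbourhood of $\Delta_1$.} Let $G\subset\GL_2$ be the group of monomial matrices. Let $E$ be its standard representation, with basis $y,x$ of weights $a,b$. Let $\delta$ be the character $(ab)^{-1}$, taken to be trivial on the permutation matrices, so that $\lambda\delta$ is the sign character. Let $W_k$ be the representation induced from the character $a^k$ of the torus. Comparing characters shows that $[W_k]=w_k$ and that $p(s)=\lambda_{-1}(W_4^\vee s^2\oplus W_6^\vee s^3)$.

Let $t$, $(\alpha,\alpha')$ and $(\beta,\beta')$ be coordinates on $\delta$, $W_4$ and $W_6$, and put
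\[F=x^3y^3+t^2(\alpha xy^5+\alpha'x^5y)+t^3(\beta y^6+\beta'x^6).\]
Set $u=x/(ty)$ and $u'=y/(tx)$. The curves $z^2=F/t$ extend over $t=0$ as the normalized double cover of the family of conics $u^{-1}u'^{-1}=t^2$. At $t=0$ this cover is the union of the cubics $v^2=u^3+\alpha u+\beta$ and $v'^2=u'^3+\alpha'u'+\beta'$, joined at infinity. Near that point it is obtained by taking square roots of $u^{-1}$ and $u'^{-1}$ with product $t$, so $t$ is the smoothing parameter of the node. The forms $y(y\,dx-x\,dy)/z$ and $x(y\,dx-x\,dy)/z$ specialize, up to sign, to $du/v$ and $du'/v'$. So $E$ is the Hodge bundle of the extended family.

We obtain a map to $\Mbar_2$ from an open substack $\mathcal N$ of $[(\delta\oplus W_4\oplus W_6)/G]$. On the locus $t=0$, $(\alpha,\beta)\ne0\ne(\alpha',\beta')$, it is Larson's presentation of $\Delta_1$ \cite{Lar}. After shrinking $\mathcal N$, the map is therefore \'etale and an isomorphism over $\Delta_1$. In particular, the universal sextic on $U$, multiplied by the canonical section of $\O(\Delta_1)$, extends to a morphism $\phi:\Mbar_2\to\mathcal V$. On $\mathcal N$ it is given by $F$.

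\emph{Step 2: classes supported on $\Delta_1$.} The complex defining $c_j$ pulls back under $\phi$ to a complex which is exact on $U$. Its cohomology defines a class $r_j\in\K_0(\Delta_1)$ whose pushforward is $\phi^*c_j$. We may compute $r_j$ on $\mathcal N$.

There $\phi$ factors through the quotient by $G$ of the slice
\[\{x^3y^3+\alpha_1xy^5+\alpha_1'x^5y+\beta_1y^6+\beta_1'x^6\},\]
and this quotient is \'etale over $\mathcal V$ near the origin. Near the origin, $\Theta_1$ is the disjoint union of $\{\alpha_1=\beta_1=0\}$ and its conjugate, with $E/\ell=a$ on the first piece. Likewise $\Theta_2$ is the reduced origin. So $r_2$ comes from the Koszul complex of $(t^2\alpha,t^2\alpha',t^3\beta,t^3\beta')$. For $j=0,1$, the class $r_j$ is induced from $a^j$ times the Koszul complex of $(t^2\alpha,t^3\beta)$.

To compute $r_2$, work on the whole space $\delta\oplus W_4\oplus W_6$ and regard $\delta$ as the character of an extra factor $\G_m$. The Koszul complex is supported on the union of $\{t=0\}$ and the $t$-axis. Where $t\ne0$ it resolves the structure sheaf of the axis. By localization, its class on this union is the class of the axis plus a class $r\in R(G)[s^{\pm1}]$ on $\{t=0\}$. Pushing forward to the whole space gives $p(s)=p(1)+(1-s)r$. This determines $r$, since $1-s$ is a nonzerodivisor. We may assume that $\mathcal N$ misses the axis. Hence $r_2$ is the restriction of $(p(s)-p(1))/(1-s)$.

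The same argument for the torus shows that, for $j=0,1$, the class $r_j$ is induced from
\[a^j\,\frac{(1-a^{-4}s^2)(1-a^{-6}s^3)-(1-a^{-4})(1-a^{-6})}{1-s}.\]
Induction sends $a^k$ to $w_k$. On classes restricted from $R$, pushforward from $\Delta_1$ is multiplication by $1-s$. This gives the three relations.
\end{proof}

\subsection{Completeness of the relations}
We use three results of Edidin and Hu \cite[\S5.2, \S5.3 and Proposition 6.1]{EH}. First, $R\to\K_0(\Delta_1)$ is surjective. Second, $\K_0(U)$ is the quotient of $\Z[\epsilon,\lambda^{\pm1}]$ by the pushforwards from $\Theta_1$ and the class of $\Theta_2$, that is, $\K_0(U)=R/(1-s,c_0,c_1,c_2)$. Third, the sequence
\[0\to\K_0(\Delta_1)\to\K_0(\Mbar_2)\to\K_0(U)\to0\]
is exact.

It follows that $R\to\K_0(\Mbar_2)$ is surjective. Its kernel contains $(1-s)I_{\Delta_1}$, and it contains the $\rho_j$ by Proposition \ref{prop-rho}. Since $\rho_j\equiv c_j$ modulo $1-s$, any element of the kernel is congruent modulo the $\rho_j$ to some $(1-s)r$. This is the pushforward of $r|_{\Delta_1}$, so exactness gives $r\in I_{\Delta_1}$. \qed

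\begin{remark}\label{rem-correction}
The ideal printed in \cite[Theorem 1.2]{EH} contains $I_{\Delta_1}\cap I_U$, where $I_U\subset R$ is generated by the relations of $\K_0(U)$ in $\Z[\epsilon,\lambda^{\pm1}]$. Tensor with $\Q$ and localize at the augmentation ideal, so that the Grothendieck rings become rational Chow rings. Both $\Chow^3(\Delta_1)_\Q$ and $\Chow^3(U)_\Q$ vanish, so $(\lambda-1)^3$ lies in the localization of $I_{\Delta_1}\cap I_U$. But $c_1(\lambda)^3$ has degree $1/2880$ on $\Mbar_2$ \cite{Mum}. Hence not every element of $I_{\Delta_1}\cap I_U$ is a relation. The results of \cite{EH} used above do not depend on this presentation.
\end{remark}

\begin{thebibliography}{99}

\bibitem{ACLP} V.~Arena, A.~Cela, A.~Landi and M.~Pernice. K-theory of weighted blowups. arXiv:2607.22918.

\bibitem{BS} Y.~Bae and J.~Schmitt. Chow rings of stacks of prestable curves II. arXiv:2107.09192.

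\bibitem{Bel} P.~Belorousski. \emph{Chow rings of moduli spaces of pointed elliptic curves}. PhD thesis, University of Chicago, 1998.

\bibitem{BCPS} J.~Bergstr\"om, S.~Canning, D.~Petersen and J.~Schmitt. Motivic Euler characteristics of moduli spaces of curves. arXiv:2610.09694.

\bibitem{BIKL} A.~Bradford, A.~Iribar L\'opez, A.~Kretschmer and H.~Larson. The fifteenth cohomology group of moduli spaces of stable curves. arXiv:2610.14377.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud. Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3. \emph{Amer. J. Math.} 99:447--485, 1977.

\bibitem{CL} S.~Canning and H.~Larson. On the Chow and cohomology rings of moduli spaces of stable curves. arXiv:2208.02357.

\bibitem{Cox} D.~Cox. The homogeneous coordinate ring of a toric variety. \emph{J. Algebraic Geom.} 4:17--50, 1995.

\bibitem{EG} D.~Edidin and W.~Graham. Nonabelian localization in equivariant $K$-theory and Riemann--Roch for quotients. \emph{Adv. Math.} 198:547--582, 2005.

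\bibitem{EH} D.~Edidin and Z.~Hu. The $K$-theory of the moduli stacks $\M_2$ and $\Mbar_2$. arXiv:2311.12122.

\bibitem{ES} G.~Ellingsrud and S.~A.~Str{\o}mme. Towards the Chow ring of the Hilbert scheme of $\Pro^2$. \emph{J. Reine Angew. Math.} 441:33--44, 1993.

\bibitem{FP} C.~Faber and R.~Pandharipande. Tautological and non-tautological cohomology of the moduli space of curves. In \emph{Handbook of moduli}, Vol.~I. International Press, 2013.

\bibitem{GP} T.~Graber and R.~Pandharipande. Constructions of nontautological classes on moduli spaces of curves. \emph{Michigan Math. J.} 51:93--109, 2003.

\bibitem{Gre} M.~Green. Koszul cohomology and the geometry of projective varieties. \emph{J. Differential Geom.} 19:125--171, 1984.

\bibitem{Har} R.~Hartshorne. Generalized divisors on Gorenstein curves and a theorem of Noether. \emph{J. Math. Kyoto Univ.} 26:375--386, 1986.

\bibitem{Lar} E.~Larson. The integral Chow ring of $\overline M_2$. \emph{Algebr. Geom.} 8:286--318, 2021.

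\bibitem{LP} Y.~Lekili and A.~Polishchuk. A modular compactification of $\M_{1,n}$ from $A_\infty$-structures. \emph{J. Reine Angew. Math.} 755:151--189, 2019.

\bibitem{Mum} D.~Mumford. Towards an enumerative geometry of the moduli space of curves. In \emph{Arithmetic and geometry}, Vol.~II, pages 271--328. Birkh\"auser, 1983.

\bibitem{NP} U.~Nagel and Y.~Pitteloud. On graded Betti numbers and geometrical properties of projective varieties. \emph{Manuscripta Math.} 84:291--314, 1994.

\bibitem{Pag} N.~Pagani. The Chen--Ruan cohomology of moduli of curves of genus 2 with marked points. \emph{Adv. Math.} 229:1643--1687, 2012.

\bibitem{Sch} F.-O.~Schreyer. A standard basis approach to syzygies of canonical curves. \emph{J. Reine Angew. Math.} 421:83--123, 1991.

\bibitem{Tho} R.~W.~Thomason. Algebraic $K$-theory of group scheme actions. In \emph{Algebraic topology and algebraic $K$-theory}, Ann. of Math. Stud. 113, pages 539--563. Princeton Univ. Press, 1987.

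\bibitem{Toen} B.~To\"en. Th\'eor\`emes de Riemann--Roch pour les champs de Deligne--Mumford. \emph{$K$-Theory} 18:33--76, 1999.

\bibitem{VV} W.~V.~Vasconcelos and R.~Villarreal. On Gorenstein ideals of codimension four. \emph{Proc. Amer. Math. Soc.} 98:205--210, 1986.

\bibitem{Zeng} M.~R.~Zeng. The integral $K_0$-ring of the stack of smooth hyperelliptic curves. arXiv:2610.27267.

\end{thebibliography}
\end{document}
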